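# A short proof of Fu's bound for non-simple fibers in a family of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved that a rational one-parameter family of abelian varieties with polynomially large monodromy orbits has at most a power of $\log B$ non-simple fibers of height at most $B$. We give a short proof that yields $O(\log\log B)$ under weaker hypotheses. An elementary argument lifts all non-simple fibers to one fixed cover whose components have genus at least two. Mumford's classical gap principle then gives the count.

## 1. Introduction

Let $K\subset\mathbb C$ be a number field, $U$ a smooth geometrically connected curve over $K$, and $A\to U$ a polarized abelian scheme of relative dimension $g\ge2$. For $t\in U(K)$, call $A_t$ *non-simple* if it has a nonzero proper abelian subvariety defined over $K$.

For a prime $\ell$, the geometric monodromy group acts on the $\ell$-torsion of a geometric fiber. Let $R(\ell)$ be the least size of an orbit on the set of nonzero proper subspaces of even dimension. We write $H$ for the absolute multiplicative height. The genus of a curve means that of its smooth completion.

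**Theorem 1.** *Suppose that $R(\ell)\to\infty$ as $\ell\to\infty$. Then there is a finite étale cover $Z\to U$ over $K$ such that*

1. *every geometric component of $Z$ has genus at least $2$;*
2. *every $t\in U(K)$ with $A_t$ non-simple lifts to $Z(K)$.*

*Consequently, for every nonconstant $K$-morphism $\phi:U\to\mathbb P^N$,*
$$
\#\{t\in U(K): H(\phi(t))\le B,\ A_t\text{ non-simple}\}=O(\log\log B)
$$
*as $B\to\infty$. The implied constant depends on $K$, the family and $\phi$.*

In Fu's setting, $X\subset\mathcal A_g$ is a $K$-rational curve, given together with a family $A\to X$ of principally polarized abelian varieties. Let $\overline X$ be its closure in the minimal compactification $\mathcal A_g^*$, and let $\eta:\mathbb P^1_K\to\overline X$ be a parametrization of its normalization. Fix an embedding $\iota:\mathcal A_g^*\hookrightarrow\mathbb P^N$. Consider the $t\in\mathbb P^1(K)$ for which $\eta(t)\in X$ and $A_{\eta(t)}$ is non-simple. Those with $H(\iota\eta(t))\le B$ form $S_X(B)$, and those with $H(t)\le B$ form $S_\eta(B)$.

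**Corollary 2** (Fu [Fu, Theorem 1.2]). *Let $g\ge2$, and suppose that the geometric generic fiber has endomorphism ring $\mathbb Z$. Suppose there are $c_X>0$, $\ell_0$ and positive integers $\alpha_{a,r}$, for $1\le a\le g-1$ and $0\le r\le\min(a,g-a)$, with the following property. For every prime $\ell\ge\ell_0$, each geometric monodromy orbit of subspaces $V$ of the $\ell$-torsion with $\dim V=2a$ and $\dim(V\cap V^\perp)=2r$ has size at least $c_X\ell^{\alpha_{a,r}}$. Put*
$$
\beta_X=\max_{a,r}\frac{8a(g-a)}{\alpha_{a,r}}\le 8\lfloor g^2/4\rfloor .
$$
*Then there are constants $C$, $B_{0,X}$ and $B_{0,\eta,X}$, of which only the last depends on $\eta$, such that*
$$
\begin{aligned}
|S_X(B)|&\le C(\log B)^{\kappa_0+\beta_X}&&\text{for }B\ge B_{0,X},\\
|S_\eta(B)|&\le C(\log B)^{\kappa_0+\beta_X}&&\text{for }B\ge B_{0,\eta,X}.
\end{aligned}
$$

Here $\kappa_0\ge0$ is the absolute exponent of [BCK], which may be taken to be $12$. Our proof gives $C=1$, allows any positive exponent, and does not use the hypothesis on endomorphisms. As in Fu's statement, the thresholds are not explicit.

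### Previous results

Masser [Ma] used transcendence methods to bound the number of fibers with extra endomorphisms by a power of $\log B$ depending on $g$. Ellenberg, Elsholtz, Hall and Kowalski [EEHK] proved a bound of this shape for certain hyperelliptic families by sieving. They also proved finiteness for full symplectic monodromy, using finite group theory and the Mordell conjecture. Ellenberg, Hall and Kowalski [EHK] extended that finiteness to points of bounded degree using expander graphs.

I know of two earlier routes to Corollary 2 in its full generality.

* **Fu's proof** uses covers whose level grows with $B$, so it needs height and degree estimates that are uniform in the level. These come from Zarhin's trick, the Faltings–Chai height comparison, Faltings' isogeny estimate, and a bound for the generic degree of a map to $\mathcal A_g\times\mathcal A_{8g}$. Points are then counted by the determinant-method theorem of Binyamini, Cluckers and Kato [BCK].

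* **The uniform open image theorem** of Cadoret and Tamagawa [CT2] implies that the set being counted is finite (see the remark in Section 4). This route uses a system of covers built from Frattini subgroups, $\ell$-adic Lie theory, the Serre–Oesterlé estimates for $\ell$-adic analytic sets, semisimplicity of geometric monodromy, and Faltings' proof of the Mordell conjecture.

### What is new

In view of [CT2], the contribution here is the proof rather than the bound. It uses none of the tools listed in the two items above, for three reasons.

* Non-simplicity is recorded by a single vector in a $3$-adic lattice, namely a self-adjoint endomorphism of trace zero. Its eigenspaces have even dimension, so the orbit hypothesis applies without any semisimplicity theorem.
* The genus bound follows from a short argument with an invariant measure and two Euler characteristic computations.
* One cover serves for all $B$, so no uniform height estimate is needed.

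The plan of applying the Riemann–Hurwitz formula to a tower of vector stabilizers is due to Cadoret and Tamagawa [CT1], and the limit (1) below is a version of [CT2, Theorem 2.1]. We obtain that limit from Furstenberg's device of taking a subspace of least dimension with positive measure [Fur]. Ji, Song and Xie [JSX] reach an inequality like (2) for torsion covers by arithmetic equidistribution, and they also finish with a base change.

### The counting input

Besides basic facts about covering spaces, étale fundamental groups and the Weil pairing, we quote one theorem. It takes the place of [BCK] in Fu's proof.

**Mumford's theorem** ([Mu]; see [HS, §B.6]). *Let $Y$ be a smooth projective geometrically connected curve of genus at least $2$ over a number field $K$, and let $\psi:Y\to\mathbb P^N$ be a nonconstant $K$-morphism. Then*
$$
\#\{y\in Y(K):H(\psi(y))\le B\}=O(\log\log B).
$$

This 1965 result is much easier than the Mordell conjecture. It follows from the Mordell–Weil theorem and the basic theory of heights: in the Mordell–Weil lattice of the Jacobian, distinct points of $Y$ with large and comparable norms are separated by a fixed angle.

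## 2. Genus in a 3-adic tower

Let $\Sigma$ be a compact connected Riemann surface with finitely many points removed, possibly none. Let $\Gamma=\pi_1(\Sigma)$ act linearly on a free $\mathbb Z_3$-module $M$ of finite rank. For $v\in M$, let $\Sigma_n(v)\to\Sigma$ be the finite connected cover corresponding to the stabilizer of $v$ modulo $3^nM$.

**Proposition 3.** *Let $v\ne0$, and suppose that every $\Sigma_n(v)$ has genus at most $1$. Then some finite-index subgroup of $\Gamma$ has a common eigenvector in $M\otimes_{\mathbb Z_3}\overline{\mathbb Q}_3$.*

*Proof.* Let $\Gamma_n$ be the stabilizer of $v$ modulo $3^nM$. Let $\Omega$ be the closure of $\Gamma v$ in $M$, and let $\Omega_n\cong\Gamma/\Gamma_n$ be its image in $M/3^nM$. Since $\Gamma$ is transitive on each $\Omega_n$, every $\Gamma$-orbit in $\Omega$ is dense. The uniform measures on the sets $\Omega_n$ are compatible, and they define a $\Gamma$-invariant probability measure $\mu$ on $\Omega=\varprojlim\Omega_n$. We regard $\mu$ as a measure on the vector space $M\otimes\mathbb Q_3$.

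**Step 1. We may assume that every proper subspace has measure zero.**

Choose a subspace $L$ of least dimension with $\mu(L)>0$. Its $\Gamma$-translates all have the same measure. By minimality, two distinct translates meet in a set of measure zero. Hence there are only finitely many translates.

Their union is closed and invariant and meets $\Omega$, so it contains $\Omega$. One of these finitely many closed sets therefore contains a nonempty open subset of $\Omega$. Since $\Gamma v$ is dense, after translating $L$ we have
$$
L\supset\Omega':=\Omega\cap(v+3^mM)=\overline{\Gamma_mv}
$$
for some $m$. The set $\Omega'$ has positive measure, so it spans $L$ by minimality. Thus $\Gamma_m$ preserves $L$.

It suffices to prove the proposition with $(\Sigma,\Gamma,M)$ replaced by $(\Sigma_m(v),\Gamma_m,M\cap L)$. Since $3^nM\cap L=3^n(M\cap L)$, the new tower consists of the old covers $\Sigma_n(v)$ with $n\ge m$. The new measure is the normalized restriction of $\mu$ to $\Omega'$, and it vanishes on every proper subspace of $L$.

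**Step 2. Counting cycles.**

Let $\gamma\in\Gamma$ act on $M$ with order $e\in\{1,2,\dots,\infty\}$. For each integer $j$ with $1\le j<e$, the subspace $\ker(\gamma^j-1)$ is proper and so has measure zero. Hence the $\langle\gamma\rangle$-orbit of almost every $w\in\Omega$ has size $e$.

Let $k_n(w)$ be the length of the cycle of $\gamma$ through the image of $w$ in $\Omega_n$. As $n\to\infty$, it increases to the size of the $\langle\gamma\rangle$-orbit of $w$. Let $c_n(\gamma)$ be the number of cycles of $\gamma$ on $\Omega_n$. By bounded convergence, with $1/\infty=0$,
$$
\frac{c_n(\gamma)}{|\Omega_n|}=\int_\Omega\frac{d\mu(w)}{k_n(w)}\longrightarrow\frac1e. \tag{1}
$$

Let $\gamma_1,\dots,\gamma_s$ be loops around the punctures of $\Sigma$, acting on $M$ with orders $e_1,\dots,e_s$. The punctures of $\Sigma_n(v)$ above the $i$-th puncture correspond to the cycles of $\gamma_i$ on $\Omega_n$. Therefore
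$$
|\Omega_n|\,\chi(\Sigma)+\sum_i c_n(\gamma_i)=2-2\operatorname{genus}\Sigma_n(v)\ge0 .
$$
Dividing by $|\Omega_n|$ and using (1), we get
$$
\chi(\Sigma)+\sum_i\frac1{e_i}\ge0. \tag{2}
$$

**Step 3. A finite-index subgroup acts by commuting matrices.**

The kernel of $\mathrm{GL}(M)\to\mathrm{GL}(M/3M)$ is torsion-free (Minkowski). Indeed, suppose $x=1+3^ky$ with $k\ge1$ and $y\not\equiv0\pmod 3$. For every prime $p$ we have $x^p\equiv1+3^kpy\pmod{3^{k+1}p}$, so $x^p\ne1$.

Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $M/3M$. Let $\Sigma'\to\Sigma$ be the corresponding Galois cover, of degree $d$. If $e_i<\infty$, then by torsion-freeness $\gamma_i$ has order exactly $e_i$ on $M/3M$. So $\Sigma'$ has $d/e_i$ punctures above the $i$-th puncture. A loop around any of them is conjugate in $\Gamma$ to $\gamma_i^{e_i}$, and hence acts trivially on $M$.

Fill in these punctures, for all $i$ with $e_i<\infty$, to obtain a surface $\Sigma''$. The action of $\Gamma'$ on $M$ factors through $\pi_1(\Sigma'')$, and by (2),
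$$
\chi(\Sigma'')=d\Bigl(\chi(\Sigma)+\sum_i\frac1{e_i}\Bigr)\ge0 .
$$
So $\Sigma''$ is a sphere, a plane, a cylinder or a torus, and its fundamental group is abelian. Thus $\Gamma'$ acts on $M\ne0$ by commuting matrices, and these have a common eigenvector over $\overline{\mathbb Q}_3$. ∎

## 3. Proof of Theorem 1

Take $\Sigma=U(\mathbb C)$ with a base point $u$. The group $\Gamma=\pi_1(\Sigma,u)$ acts on $\Lambda=H_1(A_u(\mathbb C),\mathbb Z)$ and preserves the alternating form $\langle\ ,\ \rangle$ of the polarization, which is nondegenerate over $\mathbb Q$. The image of $\Gamma$ acting on $\Lambda/\ell\Lambda=A_u[\ell]$ is the geometric mod-$\ell$ monodromy group.

Let $T=\Lambda\otimes\mathbb Z_3$ be the Tate module of $A_u$, and put
$$
M=\{f\in\operatorname{End}_{\mathbb Z_3}(T):\ \operatorname{tr}f=0,\ \ \langle fx,y\rangle=\langle x,fy\rangle\text{ for all }x,y\}.
$$
The étale fundamental group $\pi_1^{\mathrm{et}}(U,u)$ acts continuously on $T$, compatibly with $\Gamma$, and preserves the form up to scalars. It therefore acts on $M$ by conjugation.

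Let $P=M\setminus3M$, and for $n\ge1$ let $P_n$ be its image in $M/3^nM$. The finite $\pi_1^{\mathrm{et}}(U,u)$-set $P_n$ defines a finite étale cover $Z_n\to U$ over $K$. The components of $Z_n(\mathbb C)$ correspond to the $\Gamma$-orbits on $P_n$. They are thus the surfaces $\Sigma_n(v)$ with $v\in P$.

**Lemma 4.** *If $t\in U(K)$ and $A_t$ is non-simple, then $t$ lifts to $Z_n(K)$ for every $n$.*

*Proof.* An étale path identifies $T$ with the Tate module of $A_t$, respecting the Weil pairing up to a unit. The $K$-points of $Z_n$ above $t$ are then the elements of $P_n$ fixed by $\operatorname{Gal}(\overline K/K)$.

Let $A'\subset A_t$ be an abelian subvariety over $K$ of dimension $a$, with $0<a<g$. Its rational Tate module is a Galois-stable subspace of $T\otimes\mathbb Q_3$ of dimension $2a$. This subspace is nondegenerate, because the polarization restricts to a polarization of $A'$. The orthogonal projection $q$ onto it is self-adjoint and commutes with the Galois action. The endomorphism $q-(a/g)\,\mathrm{id}$ is nonzero and has trace zero. Multiplying it by a suitable power of $3$ gives a Galois-fixed element of $P$. ∎

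**Lemma 5.** *No finite-index subgroup of $\Gamma$ has a common eigenvector in $M\otimes\overline{\mathbb Q}_3$.*

*Proof.* Suppose $f$ is such an eigenvector, viewed as an endomorphism of $\Lambda\otimes\overline{\mathbb Q}_3$. It is nonzero and has trace zero, so it is not scalar. Hence it has an eigenspace $W=\ker(f-\lambda)$ that is nonzero and proper. Since $f$ is self-adjoint, the form $\langle(f-\lambda)x,y\rangle$ is alternating. Its radical is $W$, so $\dim W$ is even.

An element that conjugates $f$ to a multiple of $f$ permutes the finitely many eigenspaces of $f$. So the stabilizer $\Delta$ of $W$ has finite index in $\Gamma$.

Since $\Delta$ acts by integer matrices, the $\Delta$-stable subspaces of dimension $\dim W$ form a closed subvariety of the Grassmannian defined over $\mathbb Q$. This subvariety is nonempty, so it has a point $W'$ over a number field $F$. The module $W'\cap(\Lambda\otimes\mathcal O_F)$ is $\Delta$-stable and has rank $\dim W$. It is a direct summand of $\Lambda\otimes\mathcal O_F$ as an $\mathcal O_F$-module, because the quotient is torsion-free.

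For infinitely many primes $\ell$, the ring $\mathcal O_F$ has a prime ideal with residue field $\mathbb F_\ell$. Reducing modulo that ideal gives a $\Delta$-stable subspace of $\Lambda/\ell\Lambda$ of dimension $\dim W$. Thus $R(\ell)\le[\Gamma:\Delta]$ for infinitely many $\ell$, contrary to hypothesis. ∎

**Choice of the cover.** Let
$$
O_n=\{v\in P:\operatorname{genus}\Sigma_n(v)\ge2\}.
$$
Each $O_n$ is open, because membership depends only on $v$ modulo $3^n$. We have $O_n\subset O_{n+1}$, because the genus cannot drop on passing to a finite cover. By Proposition 3 and Lemma 5, the sets $O_n$ cover $P$. Since $P$ is compact, $O_n=P$ for some $n$.

The cover $Z=Z_n$ then has property 1 of the theorem, and it has property 2 by Lemma 4.

**The count.** The curve $Z$ has finitely many connected components, and any component with a $K$-point is geometrically connected. The smooth completion $Y$ of such a component has genus at least $2$. The composite $Z\to U\xrightarrow{\phi}\mathbb P^N$ induces a nonconstant morphism $\psi:Y\to\mathbb P^N$.

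Each $t$ that we are counting is the image of a point $y\in Y(K)$ on one of these curves, and $H(\psi(y))=H(\phi(t))\le B$. By Mumford's theorem there are $O(\log\log B)$ such points $y$. ∎

## 4. Proof of Corollary 2

Choose a dense open subset $U$ of the normalization of $X$ over which the family is an abelian scheme. This choice does not involve $\eta$, and it omits only finitely many points.

Let $V$ be a subspace of the $\ell$-torsion of dimension $2a$, with $1\le a\le g-1$. Its radical $V\cap V^\perp$ has even dimension $2r$, with $r\le\min(a,g-a)$. So the orbit hypothesis applies to $V$. Since every $\alpha_{a,r}\ge1$, we get $R(\ell)\ge c_X\ell$ for $\ell\ge\ell_0$.

Apply Theorem 1 twice: first with $\phi$ the map $U\to\overline X\xrightarrow{\iota}\mathbb P^N$, and then with $\phi$ the inclusion $U\subset\mathbb P^1$ determined by $\eta$. This gives
$$
|S_X(B)|=O_{K,X,\iota}(\log\log B),\qquad |S_\eta(B)|=O_{K,X,\eta}(\log\log B).
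$$
Since $\kappa_0+\beta_X>0$, both counts are at most $(\log B)^{\kappa_0+\beta_X}$ for large $B$. The threshold for $S_X(B)$ does not depend on $\eta$. ∎

**Full symplectic monodromy.** For families with geometric monodromy $\mathrm{Sp}_{2g}(\mathbb F_\ell)$ for all large $\ell$, Fu deduces the bound $C_{K,g}(\log B)^{\kappa_0+4}$ for large $B$ [Fu, Corollary 1.3]. This also follows, with $C_{K,g}=1$. The case $g=1$ is trivial. For $g\ge2$ and a nonzero proper subspace $V$, choose $z\notin V\cup V^\perp$. The transvection $x\mapsto x+\langle x,z\rangle z$ has order $\ell$ and moves $V$. Hence $R(\ell)\ge\ell$ for large $\ell$, and Theorem 1 applies.

**Remark on finiteness.** If Mumford's theorem is replaced by the Mordell conjecture, the cover $Z$ shows that only finitely many fibers over $U(K)$ are non-simple. This is the conclusion that also follows from [CT2]. That paper shows that, for all but finitely many $t\in U(K)$, the $3$-adic Galois image of $A_t$ is open in the image of $\pi_1^{\mathrm{et}}(U)$. If such an $A_t$ were non-simple, a finite-index subgroup of $\Gamma$ would fix the vector constructed in Lemma 4, contradicting Lemma 5. Neither of these deeper results is used above.

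## References

[BCK] G. Binyamini, R. Cluckers and F. Kato, *Sharp bounds for the number of rational points on algebraic curves and dimension growth, over global fields*, Proc. London Math. Soc. 130 (2025).

[CT1] A. Cadoret and A. Tamagawa, *Uniform boundedness of $p$-primary torsion of abelian schemes*, Invent. Math. 188 (2012), 83–125.

[CT2] A. Cadoret and A. Tamagawa, *A uniform open image theorem for $\ell$-adic representations, I*, Duke Math. J. 161 (2012), 2605–2634.

[EEHK] J. Ellenberg, C. Elsholtz, C. Hall and E. Kowalski, *Non-simple abelian varieties in a family: geometric and analytic approaches*, J. London Math. Soc. 80 (2009), 135–154.

[EHK] J. Ellenberg, C. Hall and E. Kowalski, *Expander graphs, gonality, and variation of Galois representations*, Duke Math. J. 161 (2012), 1233–1275.

[Fu] Y. Fu, *Non-simple abelian varieties in a family: arithmetic approaches*, arXiv:2412.11048.

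[Fur] H. Furstenberg, *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963), 377–428.

[HS] M. Hindry and J. H. Silverman, *Diophantine Geometry: An Introduction*, Graduate Texts in Mathematics 201, Springer, 2000.

[JSX] Z. Ji, J. Song and J. Xie, *A geometric approach to the uniform boundedness of $\ell$-primary torsion points*, arXiv:2601.15089.

[Ma] D. Masser, *Specializations of endomorphism rings of abelian varieties*, Bull. Soc. Math. France 124 (1996), 457–476.

[Mu] D. Mumford, *A remark on Mordell's conjecture*, Amer. J. Math. 87 (1965), 1007–1016.
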